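# Optimal Attention Management Beyond Three Evenly Spaced States

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal informs an agent whose decisions she cares about and whose quadratic attention cost she ignores. Lipnowski, Mathevet, and Wei (2022) solve this problem for three evenly spaced states. We study every finite set of real states. For three states, we give a closed-form solution under any spacing and any positive definite quadratic cost. For any number of states and their Euclidean cost, we find explicit ranges of costs on which two messages are optimal, and we show that the optimal number of messages can rise with the cost. Over the whole range of costs, exact optimization is NP-hard, even with evenly spaced states. An exactly incentive-compatible policy within $\epsilon$ of the optimum can nevertheless be found in time $2^{O(\epsilon^{-1/2}\log(1/\epsilon))}$ times a polynomial. For general quadratic costs, the exponent $1/2$ is optimal under the exponential time hypothesis.

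## 1. Introduction

A person who finds information costly to absorb will use only part of what he is given. An adviser who wants him to decide well may therefore do better by giving him less. Lipnowski, Mathevet, and Wei (2020) show that this can happen once there are more than two states.

In a second paper, Lipnowski, Mathevet, and Wei (2022, "LMW" hereafter) ask what the adviser should then disclose. With quadratic payoffs and a Euclidean attention cost, they determine which policies hold the agent's full attention. Their main result, Proposition 2, solves the design problem for the states $\{-1,0,1\}$. As attention becomes more expensive, the principal reveals the state, then downplays it with three messages, then exaggerates it with two, and finally says nothing. This paper takes up the same problem for an arbitrary finite set of states.

Our explicit solutions come from one inequality, which bounds the value of a policy in terms of its lowest and highest messages (Proposition 1). It solves the three-state problem for every spacing and every positive definite quadratic cost (Proposition 2). Uneven spacing produces a new kind of optimum, in which the middle state is always reported as high while the highest state is sometimes reported as low.

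For any number of states, the inequality gives two prior-free thresholds (Proposition 3). Above the first, the best pass–fail test is optimal whenever the agent will attend to it. Above the second, a test with a blurred cutoff is optimal for as long as anything can be communicated. The progression from more messages to fewer does not survive, however. With four evenly spaced states, the optimum can use two messages, then at least three, and then two again (Proposition 4).

One would most like a comparably simple solution for every number of states and every cost. We show that no efficiently computable exact solution exists unless P = NP, even for LMW's cost and evenly spaced states (Proposition 6). The whole range can be solved to any given accuracy, with incentives satisfied exactly (Proposition 5). For general quadratic costs, Proposition 6 also shows that the dependence of the running time on the accuracy is essentially the best possible.

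**Related Literature.** The model combines persuasion (Kamenica and Gentzkow, 2011) with rational inattention (Sims, 2003). We take from Lipnowski, Mathevet, and Wei (2020, 2022) the model, the existence of a finitely supported optimum, and the pairwise test of incentive compatibility. The agent's problem is also a backward martingale transport problem in the sense of Kramkov and Sîrbu (2022), whose monotone sets correspond to incentive-compatible supports. They do not study the principal's choice.

Bloedel and Segal (2021) and Wei (2021) analyze other models of persuading an inattentive receiver. Arieli, Babichenko, and Sandomirskiy (2022) express the value of persuasion through a garbling mediator as a constrained concavification. That formula covers our setting but leaves a nonconvex program to be solved. Our computational questions are in the spirit of Dughmi and Xu (2016), though here both the states and the prior are listed explicitly.

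## 2. The Model

The state $\theta$ lies in a set $\Theta\subset\mathbb R$ of $n\ge3$ elements and has a full-support prior $\mu$. An **information policy** is a distribution $p$ over beliefs $\nu\in\Delta\Theta$ with mean $\mu$. We also call its supported beliefs messages.

The principal offers a policy. The agent chooses a Blackwell garbling $q$ of it, observes a belief drawn from $q$, and takes an action $a$. Both players receive $-(a-\theta)^2$, and the agent also pays
$$\kappa\int\|\nu-\mu\|^2\,dq(\nu),\qquad \kappa>0.$$
Here $\|\cdot\|$ is any norm on $\mathbb R^\Theta$ that comes from an inner product. The **Euclidean** norm gives LMW's main model, and the others belong to the general quadratic model of their appendix. Ties are broken in the principal's favor.

For $\xi\in\mathbb R^\Theta$, let $a(\xi)=\sum_\theta\theta\xi_\theta$. The agent takes action $a(\nu)$ at belief $\nu$. Write $a_\mu=a(\mu)$. The **value** and the **loss** of a policy are
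$$V(p)=\mathbb V_p[a(\nu)],\qquad L(p)=\mathbb E_p\mathbb V_\nu\theta=\mathbb V_\mu\theta-V(p),$$
where $\mathbb V$ denotes variance.

A policy is **incentive compatible (IC)** if the agent is willing to leave it ungarbled. By LMW's Lemma 1, proved for general convex costs in their 2020 paper, the principal's problem is equivalent to maximizing $V$ over IC policies, and some maximizer has at most $n$ messages. We therefore consider only finitely supported policies, and call a maximizer **optimal**.

Translating the states does not affect incentives. Neither does multiplying them by $c>0$ while multiplying $\kappa$ by $c^2$.

## 3. Simplifying Disclosure

### 3.1 Incentives as a Cone Constraint

Define a convex cone and its set of **directions** by
$$K=\Big\{\xi:\ \sum_\theta\xi_\theta=0,\ \ a(\xi)\ge\sqrt\kappa\,\|\xi\|\Big\},\qquad D=\{d\in K:\ a(d)=1\}.$$
List a policy's messages as $\nu^1,\dots,\nu^N$, with actions $a^1\le\dots\le a^N$. The next lemma is LMW's Proposition 1 without its requirement of affinely independent messages. Proofs are in the Appendix.

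**Lemma 1.** *A policy is IC if and only if $\nu^{t+1}-\nu^t\in K$ for all $t<N$. Equivalently, $|a(\nu)-a(\nu')|\ge\sqrt\kappa\|\nu-\nu'\|$ for every two messages.*

Because $K$ is a convex cone, an average of higher messages minus an average of weakly lower ones lies in $K$. In particular, pooling adjacent messages preserves IC.

### 3.2 A Bound from the Extreme Messages

By the last observation, the extreme messages of an informative IC policy can be written as
$$\nu^1=\mu-x\alpha,\qquad \nu^N=\mu+y\beta,\qquad x,y>0,\quad \alpha,\beta\in D. \tag{1}$$
The variance bound of Bhatia and Davis (2000) gives $V\le xy$, with equality exactly when $N=2$. Incentives sharpen this bound.

**Proposition 1.** *Take an informative IC policy and $\varphi\in\mathbb R^\Theta$. Suppose the slopes $\varphi\cdot(\nu^{t+1}-\nu^t)/(a^{t+1}-a^t)$ all lie in an interval of length $w$. Then*
$$xy\,|\varphi\cdot(\alpha-\beta)|\le w\,(xy-V). \tag{2}$$

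Intermediate messages let the principal push her two extreme messages in different directions. Inequality (2) says how much value she must give up to do so. The narrower the set of directions, the more she gives up.

## 4. Optimal Attention Management: Three States

Normalize the states to $\{-1,\theta_0,1\}$ with $-1<\theta_0<1$. Following LMW, represent a belief by $(a,z)$, where $z$ is the probability of $\theta_0$. Beliefs form the triangle
$$0\le z\le\min\{\ell(1+a),\ r(1-a)\},\qquad \ell=\frac1{1+\theta_0},\quad r=\frac1{1-\theta_0}.$$
A policy is IC exactly when its actions are distinct and its consecutive slopes $\Delta z/\Delta a$ lie in the compact, possibly empty, interval $I=\{d_{\theta_0}:d\in D\}$. For the Euclidean cost,
$$I=\{\sigma:\ 3\sigma^2+(1-\theta_0\sigma)^2\le2/\kappa\}.$$

The **chord** of slope $\sigma$ is the policy supported on the two points where the line of slope $\sigma$ through the prior $(a_\mu,z_\mu)$ leaves the triangle. Let
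$$\ell_\mu=\frac{z_\mu}{1+a_\mu},\qquad r_\mu=\frac{z_\mu}{1-a_\mu},\qquad w^*=\max\{\ell+r_\mu,\ r+\ell_\mu\}.$$
Chords with slopes in $[-r_\mu,\ell_\mu]$ **exaggerate** in LMW's sense: extreme states are reported truthfully, and the middle state is reported as an extreme. Three-message policies that include $(-1,0)$ and $(1,0)$ **downplay**: the only misreports send an extreme state to the middle message.

Write $I\cap[-r,\ell]=[s_-,s_+]$, and let $w$ be its length, with $w=0$ if it is empty. Let $J=I\cap[-r_\mu,\ell_\mu]$.

**Proposition 2.** *With three states, the following policy is optimal.*

1. *If $w\ge w^*$, the policy that downplays, with middle message*
$$\Big(-\frac{s_++s_-}{w},\ -\frac{2s_+s_-}{w}\Big).$$
*Its value is $1-a_\mu^2-2z_\mu/w$. It reveals the state when $w=\ell+r$.*
2. *If $w<w^*$ and $J\ne\emptyset$, the exaggerating chord whose slope is a point of $J$ farthest from $(\ell-r)/2$.*
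3. *If $J=\emptyset$ and $I\ne\emptyset$, the chord whose slope is the point of $I$ closest to zero.*
4. *If $I=\emptyset$, no information.*

When $\theta_0=0$ and the cost is Euclidean, $\ell=r=1$ and $I$ is symmetric about zero. Case 3 cannot occur, and the other cases give LMW's five regimes. Their switch from downplaying to exaggerating is the equation $w=w^*$.

Case 3 does occur under the Euclidean cost whenever the spacing is uneven and the middle state is rare enough. Suppose $\theta_0>0$. As $\kappa$ rises, $I$ shrinks to the point $\theta_0/(3+\theta_0^2)$. If this point exceeds $\ell_\mu$, the low message eventually mixes states $-1$ and $1$ and rules out $\theta_0$. The agent's expected action is then higher in the middle state than in the highest state.

## 5. Optimal Attention Management: Many States

### 5.1 When Two Messages Suffice

In this subsection the cost is Euclidean. A **cutoff rule** reveals only whether $\theta>c$, for some $c$. A best cutoff rule is one of greatest value, disregarding incentives. A **ramp rule** has two messages and sends the higher one in state $\theta$ with probability
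$$q+\frac{b(\theta-c)}{\mu_\theta},\quad\text{truncated to }[0,1],$$
where $b>0$, $c\in\mathbb R$, and $q$ is the overall probability of that message.

Let $\bar\theta$ be the unweighted average of the states. Let $\Delta>0$ be the second smallest of the $n$ numbers $|\theta-\bar\theta|$, counted with multiplicity. Define
$$\bar\kappa=\sum_\theta(\theta-\bar\theta)^2,\qquad \omega=\max_c\min_{b_0,b_1}\sum_\theta\big(|\theta-c|-b_0-b_1\theta\big)^2,$$
$$\kappa_F=\tfrac12\min_{\theta\ne\theta'}(\theta-\theta')^2,\qquad \frac1{\kappa_C}=\frac1{\bar\kappa}+\frac1{4\omega},\qquad \frac1{\kappa_R}=\frac1{\bar\kappa}+\frac{\Delta^2}{9\bar\kappa^2}.$$
None of these numbers depends on the prior.

**Proposition 3.** *For every $\Theta$ and $\mu$:*

1. *Full revelation is optimal if and only if $\kappa\le\kappa_F$.*
2. *If $\kappa\ge\kappa_C$, no IC policy has greater value than a best cutoff rule, so such a rule is optimal whenever it is IC. If $\kappa>\kappa_C$, IC policies with three or more messages have strictly smaller value. Moreover, $\kappa_C\le\frac45\bar\kappa$.*
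3. *If $\kappa_R\le\kappa\le\bar\kappa$, some ramp rule is optimal.*
4. *No information is optimal if and only if $\kappa>\bar\kappa$.*

Parts 1 and 4 follow directly from the pairwise test. Parts 2 and 3 are the counterparts of LMW's two exaggeration regimes. For $\{-1,0,1\}$ we get $\kappa_C=8/7$, which is exactly the supremum over priors of their switching point $\kappa_2$.

As another example, take the uniform prior on $\{1,\dots,n\}$ with $n$ even. The best cutoff is the median, which is IC up to $\kappa=n^3/16$. Riemann sums give $\omega/\bar\kappa\to\max_{q\in[0,1]}16q^3(1-q)^3=1/4$. The median test is thus optimal from $\kappa_C\sim n^3/24$ to $n^3/16$.

Both thresholds are sharp in the following sense.

**Proposition 4.**

1. *For every $c\in(0,4/5)$, there is an instance with $\kappa=c\bar\kappa$ in which a best cutoff rule is IC but not optimal.*
2. *Let $n\ge4$ be even, $\Theta=\{\pm1,\pm3,\dots,\pm(n-1)\}$, and $\kappa=\bar\kappa-\frac n{n-1}$. Along some sequence of priors, two-message IC policies attain at most a fraction $\frac12+o(1)$ of the optimal value.*

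For the states in part 2, $\bar\kappa-\kappa_R>1/10$. The length of the interval in Proposition 3(3) is therefore optimal there up to a factor independent of $n$.

With $\Theta=\{-3,-1,1,3\}$, the priors in part 2 are $(\frac12-\frac\epsilon{10},\frac\epsilon{10},\frac\epsilon{10},\frac12-\frac\epsilon{10})$, and $\bar\kappa=20$. Fix a small $\epsilon$.

- At $\kappa=17>\frac45\bar\kappa$, every informative cutoff rule is IC, since its messages are close to certainty of $-3$ and $3$. Every optimal policy has two messages.
- At $\kappa=56/3$, every optimal policy has at least three messages.
- At $\kappa=20$, two messages are optimal again.

At the middle cost, the agent will not attend to a distinction between $-3$ and $3$ alone. The rare moderate states are needed to make messages cheap enough to tell apart. A third, neutral message lets the principal use state $1$ in a strong high report and state $-1$ in a strong low report.

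### 5.2 The Whole Range of Costs

We return to general norms. An instance lists $\Theta$, $\mu$, $\kappa$, and the matrix of the inner product, all rational. Let $S$ be its length in bits. For statements about approximation, normalize $\Theta\subset[0,1]$.

**Proposition 5.** *For every instance and every $\epsilon\in(0,1/2)$, one can compute an IC policy whose value is within $\epsilon$ of the optimum in time*
$$2^{O(\epsilon^{-1/2}\log(1/\epsilon))}\,S^{O(1)}.$$
*The policy has at most $\lceil\epsilon^{-1/2}\rceil+1$ messages.*

Indexing messages by quantile makes the set of IC policies convex. The principal is then maximizing a convex objective, but one that depends only on a monotone schedule of actions. Each guess of that schedule leaves a linear objective, and the number of guesses needed does not depend on $n$.

The exponential time hypothesis (ETH) says that 3SAT cannot be solved in time subexponential in the number of variables, or equivalently in the number of clauses (Impagliazzo, Paturi, and Zane, 2001).

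**Proposition 6.**

1. *Deciding whether the optimal value reaches a given rational number is NP-hard, even when the cost is Euclidean, $\Theta=\{1,\dots,n\}$, and $5000<\kappa<5001$.*
2. *For general norms, no algorithm finds the optimal value to within $\epsilon$ in time polynomial in $S$ and $1/\epsilon$, unless P = NP. Under ETH, none does so in time $2^{O(\epsilon^{-c})}S^{O(1)}$ for any $c\in(0,1/2)$.*

In part 1, the principal must separate many pairs of neighboring states. For each pair she has two attractive ways of reporting a rare state between them. One yields better decisions but is harder to attend to, and other rare states supply a limited amount of help with attention. Allocating that help solves a partition problem.

## 6. Conclusion

Quadratic attention management has a closed-form solution for any three states. Under the Euclidean cost, it has simple two-message solutions for any number of states when attention is expensive enough. At intermediate costs, exact optimization is NP-hard, but the optimum can always be approximated without relaxing incentives. Our lower bound on approximation uses a non-Euclidean norm. We leave open whether the Euclidean model can be approximated in time polynomial in both $S$ and $1/\epsilon$.

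## A. Appendix

Notation introduced within a proof is local to that proof.

### A.1 Proofs of Lemma 1 and Proposition 1

*Proof of Lemma 1.* Up to an affine function, the agent's net payoff at $\nu$ is $Q(\nu)$, where $Q(\xi)=a(\xi)^2-\kappa\|\xi\|^2$. Given a garbling, let $\nu,\nu'$ be independent draws of the original message conditional on the garbled signal. Since $Q$ is a quadratic form, garbling lowers his payoff by $\frac12\mathbb E\,Q(\nu-\nu')$.

The pairwise condition makes this quantity nonnegative. If the condition fails for some pair, pooling that pair is profitable. Finally, consecutive pairs suffice because $K$ is closed under addition. ∎

*Proof of Proposition 1.* Writing $a=a(\nu)$, define
$$H(\nu)=(a^N-a)\,\varphi\cdot(\nu-\nu^1)-(a-a^1)\,\varphi\cdot(\nu^N-\nu).$$
The quadratic terms cancel, so $H$ is affine. It vanishes at $\nu^1$ and $\nu^N$. At any other message, it equals $(a-a^1)(a^N-a)$ times the difference of two averages of consecutive slopes. Hence $|H(\nu)|\le w(a-a^1)(a^N-a)$ on the support. Take expectations and use
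$$H(\mu)=xy\,\varphi\cdot(\alpha-\beta),\qquad \mathbb E(a-a^1)(a^N-a)=xy-V.\qquad∎$$

### A.2 Proof of Proposition 2

Case 4 is immediate from Lemma 1.

In case 3, assume by reflection that $s=\min I>\ell_\mu$. The chord of slope $s$ has its left end on $z=0$. Its right end lies on an edge $g=0$, where $g$ is either $\ell(1+a)-z$ or $r(1-a)-z$. That edge has some slope $k<s$. The chord's value is $z_\mu g(\mu)/[s(s-k)]$.

Any two messages of an IC policy are joined by a slope $\sigma\ge s$. Thus $-\Delta z\,\Delta g=\sigma(\sigma-k)(\Delta a)^2\ge s(s-k)(\Delta a)^2$. Averaging over two independent messages and using $zg\ge0$ gives
$$s(s-k)V\le-\operatorname{Cov}(z,g)\le z_\mu g(\mu).$$
So the chord is optimal. From now on, suppose $J\neq\emptyset$.

*Step 1: slopes can be taken in $[s_-,s_+]$.* Given an informative IC policy, let $f$ be the piecewise linear function on $[a^1,a^N]$ through its messages. Put $k(t)=\min\{\ell t,-rt\}$ and
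$$f^+(a)=\max_b\{f(b)+k(a-b)\},\qquad f^-(a)=\min_b\{f(b)-k(b-a)\}.$$
These are the least majorant and greatest minorant of $f$ with slopes in $[-r,\ell]$. The upper and lower boundaries of the triangle have such slopes, so both graphs lie in the triangle.

Where $f^\pm$ differs from $f$, its slope is $\ell$ or $-r$. Slope $\ell$ arises there only if some secant of $f$ has slope above $\ell$. In that case $\ell\in I$, because $I$ is an interval meeting $[-r,\ell]$. The same reasoning applies to $-r$. So both functions have slopes in $[s_-,s_+]$.

Under the original distribution of actions, some convex combination of $f^-$ and $f^+$ has expectation $z_\mu$. It defines an IC policy of the same value. If $w=0$, this policy lies on a single line, and case 2 follows. Assume $w>0$.

*Step 2: an upper bound.* Let $X(\sigma)$ and $Y(\sigma)$ be the horizontal distances from the prior to the left and right ends of the chord of slope $\sigma$. Let $\alpha,\beta\in[s_-,s_+]$ now denote the slopes of the directions in (1). Proposition 1, applied to the coordinate $z$, gives
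$$V\le F(\alpha,\beta):=X(\alpha)Y(\beta)\Big(1-\frac{|\alpha-\beta|}{w}\Big).$$
On $[-r,\ell]$, the function $X$ is single-peaked at $\ell_\mu$, and $Y$ is single-peaked at $-r_\mu$. Projecting both slopes onto $[-r_\mu,\ell_\mu]$ therefore cannot lower $F$. It places them in $J=:[j_-,j_+]$, where
$$X(\alpha)=\frac{\ell(1+a_\mu)-z_\mu}{\ell-\alpha},\qquad Y(\beta)=\frac{r(1-a_\mu)-z_\mu}{r+\beta}.$$

*Step 3: maximizing the bound.* If $\alpha<\beta$, raising $\alpha$ to $\beta$ raises $F$. On $\alpha\ge\beta$, the function $F$ is a ratio of affine functions in each variable separately, hence monotone in each. Its maximum is therefore attained on the diagonal or at the corner $(j_+,j_-)$.

On the diagonal, $F(\sigma,\sigma)$ is the value of an IC chord, and it increases with $|\sigma-(\ell-r)/2|$. If $j_+>j_-$, then with $u=j_+-j_-$,
$$\frac{F(j_+,j_-)}{F(j_-,j_-)}=\frac{1-u/w}{1-u/(\ell-j_-)},\qquad \frac{F(j_+,j_-)}{F(j_+,j_+)}=\frac{1-u/w}{1-u/(r+j_+)}. \tag{3}$$
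The corner strictly beats the diagonal only if $w>\max\{\ell-j_-,r+j_+\}$. Since $w\le\ell-s_-$ and $w\le r+s_+$, this forces $s_-<j_-$ and $j_+<s_+$. Then $J=[-r_\mu,\ell_\mu]$ and $w>w^*$. This proves case 2.

Conversely, $w\ge w^*$ implies $s_-\le-r_\mu$ and $s_+\ge\ell_\mu$. By (3), the corner is a maximizer, and
$$F(\ell_\mu,-r_\mu)=1-a_\mu^2-2z_\mu/w.$$
The middle message in case 1 is joined to $(-1,0)$ by slope $s_+$ and to $(1,0)$ by slope $s_-$. It is thus a belief, the three messages contain the prior in their convex hull, and the policy is IC. All three messages satisfy $1-a^2=2z/w$, so the policy attains the bound. ∎

### A.3 Proof of Proposition 3

Part 1 follows from Lemma 1, since distinct point masses are at distance $\sqrt2$.

Let $v_\theta=(\theta-\bar\theta)/\bar\kappa$. This is the shortest vector with coordinate sum zero and $a(v)=1$, and $\|v\|^2=1/\bar\kappa$. So $D$ is nonempty exactly when $\kappa\le\bar\kappa$, which proves part 4.

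For $\kappa\le\bar\kappa$, the set $D$ is a ball with center $v$ and radius $s=\sqrt{1/\kappa-1/\bar\kappa}$, extending in the directions orthogonal to all affine functions of $\theta$. Consequently, $\varphi\cdot d$ ranges over an interval of length $2s\|\varphi^\perp\|$, where $\varphi^\perp$ is the residual from projecting $\varphi$ on those functions.

*Part 2.* Take an informative IC policy. Put $c=(a^1+a^N)/2$, $W=x+y$, and $\varphi_\theta=|\theta-c|$. If $\kappa\ge\kappa_C$, then $2s\|\varphi^\perp\|\le2s\sqrt\omega\le1$. By Jensen's inequality, $\varphi\cdot\nu^1$ and $\varphi\cdot\nu^N$ are at least $W/2$. Proposition 1 gives
$$\begin{aligned}
V&\le xy+xy\,\varphi\cdot(\alpha-\beta)=xy+W\varphi\cdot\mu-y\,\varphi\cdot\nu^1-x\,\varphi\cdot\nu^N\\
&\le W\varphi\cdot\mu-\frac{W^2}4-(a_\mu-c)^2=\mathbb V_\mu\theta-\mathbb E_\mu\Big(|\theta-c|-\frac W2\Big)^2,
\end{aligned}$$
where we used $xy=W^2/4-(a_\mu-c)^2$. The last expectation is the loss from observing whether $\theta>c$ and then choosing $a^N$ or $a^1$. So the cutoff rule at $c$ has value at least $V$.

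If $\kappa>\kappa_C$ and $N\ge3$, the first inequality is strict, because $2s\sqrt\omega<1$ and $V<xy$. Finally, for every $c$,
$$\|\varphi^\perp\|^2\le\frac1n\sum_{\theta<\theta'}(\varphi_\theta-\varphi_{\theta'})^2\le\frac1n\sum_{\theta<\theta'}(\theta-\theta')^2=\bar\kappa.$$
Thus $\omega\le\bar\kappa$ and $\kappa_C\le\frac45\bar\kappa$.

*Part 3.* The hypothesis says that $|v_\theta|\ge3s$ for every state except possibly one, $\theta^*$, nearest to $\bar\theta$. Hence $|d_\theta|\ge2s$ for all $d\in D$ and $\theta\ne\theta^*$.

Take an optimal policy and set $\eta=\|\alpha-\beta\|/(2s)$, with $\eta=0$ if $s=0$. Proposition 1 with $\varphi=\alpha-\beta$ gives $0<V\le xy(1-\eta)$. Choose $\gamma=(1-t)\alpha+t\beta\in D$ as follows:

- If $\alpha_{\theta^*}\ge0$, take $t=0$.
- Otherwise, if $\beta_{\theta^*}\le0$, take $t=1$.
- Otherwise, take $t\in(0,1)$ with $\gamma_{\theta^*}=0$.

Define
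$$\nu^-=\mu-(1-t\eta)\,x\gamma,\qquad \nu^+=\mu+(1-(1-t)\eta)\,y\gamma.$$
In each case, both $\theta^*$-coordinates are nonnegative. If $\theta\ne\theta^*$ and $\gamma_\theta>0$, then
$$\alpha_\theta\ge\gamma_\theta-2st\eta\ge(1-t\eta)\gamma_\theta,$$
so $\nu^-_\theta\ge\nu^1_\theta\ge0$. If $\gamma_\theta\le0$, then $\nu^-_\theta\ge\mu_\theta$. Thus $\nu^-$ is a belief, and symmetrically so is $\nu^+$. The policy on these two beliefs is IC and has value
$$xy(1-t\eta)(1-(1-t)\eta)\ge xy(1-\eta).$$
It is therefore optimal.

It remains to obtain the ramp form. Suppose a two-message policy sends its high message with probability $\sigma_\theta$ in state $\theta$, and with probability $q$ overall. Put $\xi_\theta=\mu_\theta(\sigma_\theta-q)$. Feasibility means
$$\sum_\theta\xi_\theta=0,\qquad -q\mu_\theta\le\xi_\theta\le(1-q)\mu_\theta.$$
IC means $\xi\in K$, and the value is $a(\xi)^2/[q(1-q)]$.

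Starting from an optimum, minimize $\|\xi\|^2$ subject to feasibility, holding $q$ and $a(\xi)>0$ fixed. This preserves IC and the value. The constraints are linear, so the Kuhn–Tucker conditions apply. They say that $\xi_\theta$ is an affine function of $\theta$ truncated to its feasible interval. That function is not constant, since $\xi$ is nonzero and sums to zero. Write it as $b(\theta-c)$. Then $0<a(\xi)=\sum_\theta(\theta-c)\xi_\theta$ forces $b>0$. ∎

### A.4 Proof of Proposition 4

*Part 1.* Choose $z\in(1/2,1)$ with $c(1+z^2)<1$, and then a small $\epsilon>0$ with $(1+\epsilon)/2<z$. Take states $\pm1$, each of probability $(1-\epsilon)/2$. Add $k$ equally likely states placed symmetrically in $[-1/k,1/k]$. As $k\to\infty$, $\bar\kappa\to2$.

Consider the policy whose messages are certainty of $-1$, certainty of $1$, and the symmetric belief that puts $z/k$ on each central state. Consecutive messages have action gap $1$ and squared distance $(1+z^2)/2+z^2/k$. The policy is thus IC for large $k$. Its value is $1-\epsilon/z$.

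An informative cutoff rule sends its high message with some probability $q$ satisfying $|q-\frac12|\le\epsilon/2$. For large $k$, its value is
$$\frac{\big((1-\epsilon)/2+o(1)\big)^2}{q(1-q)}\le1-\frac{2\epsilon}{1+\epsilon}+o(1)<1-\frac\epsilon z.$$
Its messages are within $O(\epsilon)$ of certainty of $\pm1$, and $\kappa\to2c<8/5$, so it is IC.

*Part 2.* Define $d^+_{-1}=0$ and $d^+_\theta=(\theta-\frac1{n-1})/\kappa$ for $\theta\ne-1$. This is the unique shortest vector with coordinate sum zero, $a(d)=1$, and $d_{-1}=0$. Its squared norm is $1/\kappa$. The ball $D$ is therefore tangent to $\{d_{-1}=0\}$ at $d^+$. Since $v_{-1}<0$, we have $d_{-1}\le0$ on $D$. By symmetry, $d_1\ge0$ on $D$. Note also that $d_1^+>0$.

Let $\nu^0$ be uniform on $\Theta\setminus\{\pm1\}$. Let $\bar y>0$ be the largest number for which $\nu^0+\bar yd^+$ is a belief. Give this belief and its mirror image probability $\epsilon$ each, and give $\nu^0$ the rest. The mean of this policy is a full-support prior $\mu^\epsilon$, with $\mu^\epsilon_{\pm1}=\epsilon\bar yd_1^+$. The policy is IC and has value $2\epsilon\bar y^2$.

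Suppose that, along a sequence $\epsilon\to0$, some IC policies on $\{\mu^\epsilon-xd,\ \mu^\epsilon+yd\}$ have value $xy\ge(1+\eta)\epsilon\bar y^2$ for a fixed $\eta>0$. Nonnegativity of beliefs gives
$$xd_1\le\epsilon\bar yd_1^+,\qquad y|d_{-1}|\le\epsilon\bar yd_1^+.$$
Multiplying shows that $d_1d_{-1}\to0$. After passing to a subsequence and reflecting if necessary, $d\to d^+$. Then $x\le(1+o(1))\epsilon\bar y$. Also $\limsup y\le\bar y$, because $\mu^\epsilon\to\nu^0$. This contradicts the assumed value. ∎

### A.5 Proof of Proposition 5

Let $v$ be the shortest vector with coordinate sum zero and $a(v)=1$, found by solving a linear system. If $\kappa\|v\|^2>1$, only the uninformative policy is IC. If $\kappa\|v\|^2=1$, all messages lie on the line through $\mu$ in direction $v$, and its two extreme beliefs are optimal. Suppose $\kappa\|v\|^2<1$.

Put $k=\lceil\epsilon^{-1/2}\rceil$ and $N=k^2$. Define the convex set
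$$\mathcal C=\Big\{(\nu^1,\dots,\nu^N)\in(\Delta\Theta)^N:\ \frac1N\sum_t\nu^t=\mu,\ \ \nu^{t+1}-\nu^t\in K\text{ for }t<N\Big\}.$$
With equal weights, each element is an IC policy. For each nondecreasing $g\in\{0,\frac1k,\dots,1\}^N$, define the affine function
$$\Phi_g=\frac1N\sum_t\big(2g_t\,a(\nu^t)-g_t^2\big)-a_\mu^2=V-\frac1N\sum_t\big(a(\nu^t)-g_t\big)^2.$$
The algorithm maximizes each $\Phi_g$ over $\mathcal C$ to within $\epsilon/2$ and keeps the best result. It then pools messages with the same $g_t$. Pooling preserves IC and $\Phi_g$, and leaves at most $k+1$ messages. The output has value at least its $\Phi_g$.

To check accuracy, lay out an optimal policy's messages in order along $[0,1]$, with lengths equal to their probabilities. Average over $N$ equal cells. The result lies in $\mathcal C$. The ranges of the action within the cells sum to at most $1$, so averaging loses at most $1/(4N)$ of value. Rounding the averaged actions to the grid gives a $g$ with $\Phi_g\ge V-1/(4k^2)$. The total error is at most $\epsilon$.

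There are $\binom{N+k}{k}=2^{O(k\log k)}$ choices of $g$. Membership in $\mathcal C$ can be tested in polynomial time. For a small rational $\eta>0$, the point $\nu^t=\mu+\eta(t-\frac{N+1}2)v$ satisfies all inequalities strictly. Within the affine space defined by the equalities, it is the center of a ball in $\mathcal C$ whose radius has polynomial bit length. The ellipsoid method therefore optimizes each $\Phi_g$ approximately in polynomial time (Grötschel, Lovász, and Schrijver, 1988, Chapter 4). Mixing its nearly feasible output slightly with the center makes it exactly feasible. ∎

### A.6 Proof of Proposition 6, Part 1

We reduce from Partition, which is NP-complete (Karp, 1972). Given positive integers $s_1,\dots,s_m$, with $m\ge2$ and sum $Z$, it asks whether $\sum_js_ju_j=0$ for some $u\in\{\pm1\}^m$.

We use unnormalized prior masses, and $\mathbb E$ integrates against them. This only rescales the loss. Throughout this proof, constants in $O(\cdot)$ are bounded by a fixed polynomial in $Z$. We take $\delta=Z^{-2k}$ for a sufficiently large absolute integer $k$.

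**The instance.** Put $\rho=1/50$, $f=1-\rho$, $g=1+\rho$, and $c_j=(2+2g)j$. The states are the multiples of $\rho$ in $[c_1-1,c_m+1]$, with the following masses.

| State | Location | Mass |
|---|---|---|
| heavy states $A_j$, $B_j$ | $c_j-1$, $c_j+1$ | $s_j$ each |
| $C_j$ | $c_j$ | $2\delta s_j$ |
| $F_j$ | $c_j+f$ | $\delta s_j$ |
| relay $R_j$, for $j<m$ | $c_j+1+g$ | see below |
| fillers | all other points | $\delta^3$ each |

Relay mass is measured in units of $\delta^2(1+f)/(1+g)$. Block $j$ contributes $Zs_j$ units to each of its two adjacent relays, or $2Zs_j$ units to its only adjacent relay if $j\in\{1,m\}$. There are $2Z^2$ units in all. Set
$$\kappa=2(1+t)^2,\qquad t=\tfrac f2\delta+\big((1+f)Z-\tfrac{15}8-\tfrac f4\big)\delta^2-\delta^{5/2}>0.$$
Multiplying the states by $50$ makes them consecutive integers and puts $\kappa$ in $(5000,5001)$.

Let $d(\theta)$ be the distance from $\theta$ to the nearest heavy state. Define
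$$L_0=\mathbb E\,d(\theta)^2=O(\delta),\qquad L^*=L_0-(g^2+3)Z\delta^2+\delta^{5/2}<L_0.$$
All these numbers have polynomial bit length. We show that some IC policy has $L\le L^*$ if and only if a partition exists.

**Groupings.** A *grouping* randomly assigns each state to a heavy state $h$. Let $p_h$, $\bar\nu^h$, and $\bar a_h$ be the mass, belief, and action of group $h$. Put
$$\psi_h(\theta)=(\theta-h)^2-d(\theta)^2\ge0,\qquad M=\mathbb E\,\psi_h(\theta).$$
Let $M_j$ be the contribution of groups $A_j$ and $B_j$ to $M$. Except at fillers, $\psi_h(\theta)$ is either $0$ or at least $1$. So at most mass $M$ of the non-filler states is assigned elsewhere than to a nearest heavy state.

Define $u_j\in[-1,1]$ so that group $B_j$ receives mass $\delta s_j(1+u_j)$ of $C_j$. Let $e_j$ be the number of units of $R_{j-1}$ in group $A_j$ plus the number of units of $R_j$ in group $B_j$. Put
$$\Sigma=\sum_js_ju_j,\qquad \Gamma=\sum_js_j(1-u_j^2)\ge0,\qquad \xi^j=\bar\nu^{B_j}-\bar\nu^{A_j}.$$

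**Claim 1.** *If a grouping has $M=O(\delta^2)$, then $\bar a_h-h=O(\delta)$ for all $h$, and*
$$\sum_hp_h(\bar a_h-h)^2=\delta^2\big[(g^2+3)Z-2\Gamma+2\rho\Sigma\big]+O(\delta^3). \tag{4}$$
*Moreover,*
$$\begin{aligned}
s_j\big(a(\xi^j)-\sqrt\kappa\|\xi^j\|\big)\le{}&\delta^2\big[(1+f)\big(e_j-s_j(2Z+u_j)\big)+3s_j(1-u_j^2)\big]\\
&+M_j+2s_j\delta^{5/2}+O(\delta^3),
\end{aligned} \tag{5}$$
*with equality up to $O(\delta^3)$ when $M=0$.*

*Proof.* Fix a block, drop its index, and translate its center to zero. Up to $O(\delta^2)$,
$$p_A=s(1+(1-u)\delta),\qquad p_B=s(1+(2+u)\delta),$$
$$\bar a_A-A=(1-u)\delta,\qquad \bar a_B-B=-(g+u)\delta.$$
Squaring the displacements and summing over blocks gives (4).

Next, let $b=\xi_B-\xi_A$. Up to $O(\delta^2)$, we have $b=2-3\delta$, $\xi_C=2u\delta$, $\xi_F=\delta$, and $\xi_A+\xi_B=-(2u+1)\delta$. All other coordinates are $O(\delta^2)$. Thus
$$2\|\xi\|^2=b^2+\delta^2\big[(2u+1)^2+8u^2+2\big]+O(\delta^3),$$
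and hence
$$\sqrt\kappa\|\xi\|=b+t(2-3\delta)+\delta^2\big(3u^2+u+\tfrac34\big)+O(\delta^3). \tag{6}$$

On the other side, $a(\xi)=b+\sum_{\theta\ne A,B}\theta\xi_\theta$. The sum has the following contributions.

- State $C$ contributes nothing, and fillers contribute $O(\delta^3)$.
- State $F$ contributes at most $f\delta s/p_B=f\delta-f(2+u)\delta^2+O(\delta^3)$.
- The relay mass counted in $e_j$ contributes $(1+f)\delta^2e_j/s+O(\delta^3)$.
- Any other positive contribution comes from a state $\theta\ge1+2g$ in group $B$, or a state $\theta\le-1-2g$ in group $A$. There $\psi_h(\theta)\ge4g(|\theta|-1-g)\ge|\theta|$. These contributions total at most $M_j/s+O(\delta^3)$.

When $M=0$, the first three items hold with equality up to $O(\delta^3)$, and there are no other contributions. Subtracting (6) and substituting for $t$ gives (5). ∎

**From a partition to a policy.** Suppose $u\in\{\pm1\}^m$ has $\Sigma=0$. Assign every state to a nearest heavy state, splitting $C_j$ according to $u_j$. Let $P_j=\sum_{i\le j}s_iu_i$. From relay $R_j$, give block $j$ its own contribution plus $P_j$ units, and give block $j+1$ the rest. This is feasible because $|P_j|\le Z$. It yields $e_j=s_j(2Z+u_j)$.

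Announce the group. Since $M=0$, the left side of (5) equals $2s_j\delta^{5/2}+O(\delta^3)>0$. Between consecutive blocks, the action gap is $2g+O(\delta)$, while $\sqrt\kappa$ times the distance between beliefs is $2+O(\delta)$. So the policy is IC. By (4), its loss is
$$L_0-\sum_hp_h(\bar a_h-h)^2=L_0-(g^2+3)Z\delta^2+O(\delta^3)\le L^*.$$

**From a policy to a partition.** Take any IC policy with $L\le L^*$. Group its messages by the heavy state $h$ nearest to their action, breaking ties downward. Put $\tau=|a-h|$. Since $a$ is the conditional mean of the state,
$$L=L_0+M-\mathbb E\tau^2,\qquad \mathbb E\tau^2=\sum_hp_h(\bar a_h-h)^2+\mathbb E(a-\bar a_h)^2. \tag{7}$$
The next claim controls what the policy gains from having several messages in a group.

**Claim 2.** *$M=O(\delta^2)$ and $\mathbb E(a-\bar a_h)^2\le0.9M+O(\delta^3)$.*

*Proof.* From $\tau\le d(\theta)+|\theta-a|$ we get $\mathbb E\tau^2\le2L_0+2L=O(\delta)$. By (7), $M\le\mathbb E\tau^2$. Hence each group $h$ contains a message $\nu'$ with $\nu'_h\ge1-O(\delta)$, whose action is $h+O(\delta)$. Apply Lemma 1 to $\nu'$ and any message $\nu$ in that group. Since $\kappa\ge2$,
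$$1-\nu_h\le\tau/\sqrt2+O(\delta).$$

Suppose $a>h$, and let $h+2\gamma$ be the next heavy state. Then $\gamma\in\{1,g\}$ and $\tau\le\gamma$. Comparing distances to these two heavy states gives $\psi_h(\theta)\ge4\gamma(\theta-h-\gamma)$ for all $\theta$. Therefore
$$\tau=\sum_{\theta\ne h}\nu_\theta(\theta-h)\le\gamma(1-\nu_h)+\frac{\psi_h\cdot\nu}{4\gamma}.$$
As $4(1-g/\sqrt2)>1/0.9$, the last two displays imply
$$\tau\le\frac{0.9}{\gamma}\,\psi_h\cdot\nu+O(\delta). \tag{8}$$
The case $a<h$ is symmetric, and for $a=h$ we take $\gamma=1$.

Multiply (8) by $\tau\le\gamma$ and integrate. Using $M\le\mathbb E\tau^2$ and the Cauchy–Schwarz inequality,
$$\mathbb E\tau^2\le0.9\,\mathbb E\tau^2+O(\delta)\sqrt{\mathbb E\tau^2}.$$
So $M\le\mathbb E\tau^2=O(\delta^2)$.

Let the *core* of group $A_j$ be $\{A_j,C_j\}$, and that of group $B_j$ be $\{B_j,C_j,F_j\}$. Let $\pi(\nu)$ be the probability that $\nu$ puts outside its group's core. Then $\mathbb E\pi=O(\delta^2)$. For two messages in one group, Cauchy–Schwarz on the core gives
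$$|a-a'|=\Big|\sum_\theta(\theta-h)(\nu_\theta-\nu'_\theta)\Big|\le\sqrt{1+\rho^2}\,\|\nu-\nu'\|+O(1)\big(\pi(\nu)+\pi(\nu')\big).$$
By IC, $\|\nu-\nu'\|\le|a-a'|/\sqrt2$. Hence $|a-a'|=O(\pi(\nu)+\pi(\nu'))$, and averaging gives $\mathbb E|a-\bar a_h|=O(\delta^2)$.

Finally, $|a-\bar a_h|\le\tau+O(\delta)\le\gamma+O(\delta)$. Together with (8), this gives
$$(a-\bar a_h)^2\le(0.9+O(\delta))\,\psi_h\cdot\nu+O(\delta)\,|a-\bar a_h|.$$
Integration completes the proof. ∎

Pooling the groups preserves IC, so the left side of (5) is nonnegative. Sum over $j$ and use $\sum_je_j\le2Z^2$. With $M'=M/\delta^2$, we obtain
$$(1+f)\Sigma\le3\Gamma+M'+O(\sqrt\delta). \tag{9}$$
From $L\le L^*$, (4), (7), and Claim 2, we obtain
$$0.1M'+2\Gamma\le0.04\,\Sigma+O(\sqrt\delta). \tag{10}$$
By (9), $\Sigma\le3\Gamma+M'+O(\sqrt\delta)$. Substituting into (10) gives $M'+\Gamma=O(\sqrt\delta)$. The two inequalities then give $|\Sigma|=O(\sqrt\delta)$.

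Round each $u_j$ to a nearest $\hat u_j\in\{\pm1\}$. Since $|\hat u_j-u_j|\le1-u_j^2$,
$$\Big|\sum_js_j\hat u_j\Big|\le|\Sigma|+\Gamma<1.$$
The sum is an integer, so it is zero. ∎

### A.7 Proof of Proposition 6, Part 2

Let $\alpha(G)$ be the size of a largest independent set in a graph $G$. We use two known facts.

- There are a constant $\eta>0$ and a polynomial-time map from 3SAT formulas with $k$ clauses to graphs of maximum degree at most three, on $m\le k(\log k)^{O(1)}$ vertices, such that estimating $\alpha(G)$ to within $\eta m$ decides satisfiability. This combines the quasi-linear PCP of Dinur (2007) with the linear-size reductions of Papadimitriou and Yannakakis (1991) and Alimonti and Kann (2000).
- Every vertex of the polytope $P=\{w\in[0,1]^m: w_i+w_j\le1\text{ for all edges }\{i,j\}\}$ has coordinates in $\{0,\frac12,1\}$ (Nemhauser and Trotter, 1974).

For maximum degree at most three, the second fact implies
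$$\sum_jw_j^2\le\alpha(G)\quad\text{for all }w\in P. \tag{11}$$
Indeed, by convexity it suffices to consider a vertex of $P$. Its ones form an independent set with no edges to its halves. Greedy selection adds at least a quarter of the halves.

**The instance.** Let $C$ be a large integer constant and $\zeta=(Cm)^{-10}$. In this proof, constants in $O(\cdot)$ are absolute, and masses are again unnormalized.

Each vertex $j$ has two states $A_j=4Cj-1$ and $B_j=4Cj+1$, of mass $1/2$ each. Each edge $e$ has two states $e^\pm$, of mass $\zeta/2$ each. The edge states occupy evenly spaced points of $(A_1,B_1)$. For $e=\{i,j\}$, define the linear functions
$$t_j(\xi)=\xi_{B_j}-\xi_{A_j},\qquad r_e(\xi)=\frac{\xi_{e^+}+\xi_{e^-}}\zeta,\qquad q_e(\xi)=t_i(\xi)+t_j(\xi)-\frac{\xi_{e^+}-\xi_{e^-}}\zeta.$$
Set $\kappa=1$ and
$$\|\xi\|^2=\sum_\theta\xi_\theta^2+\sum_e\big(C^2r_e(\xi)^2+\zeta^{-2}q_e(\xi)^2\big).$$
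We show that the optimal loss is
$$m-\alpha(G)+O(m/C). \tag{12}$$

**Upper bound.** Take a largest independent set. For each vertex $j$ in it, use one message for $B_j$ and the incident states $e^+$, and another for $A_j$ and the incident states $e^-$. For every other vertex, pool $A_j$ and $B_j$. Attach both states of each remaining edge to the message of one endpoint.

Every message has $q_e=0$ for all $e$. Two messages of the same vertex have equal values of each $r_e$, so their distance is at most $\sqrt2$, while their action gap exceeds $3/2$. Messages of different vertices have distance at most $\sqrt{2+6C^2}\le3C$ and action gap at least $4C-3$. The policy is therefore IC. Its loss is at most $m-\alpha(G)+1/C$.

**Lower bound.** Take an optimal policy, so that $L\le m$. By Lemma 1, any two messages are within distance $4Cm$ of each other, and hence each is within that distance of the normalized prior. At the prior, $q_e=0$ and $r_e\le1$. Every message therefore has $|q_e|\le4Cm\zeta$ and $r_e\le5m$. In particular, it puts total probability $O(C^{-2})$ on edge states.

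Say a message is *at $j$* if $|a-4Cj|\le3$. Let $p_j$ be the mass of such messages, and let $p_0$ be the mass of messages at no vertex. A message at no vertex has its action at distance at least $2$ from every vertex state, so its variance is at least $2$.

Define $T_j\in[0,1]$ by letting $T_j^2$ be the largest value of $(1-\mathbb V_\nu\theta)^+$ among messages at $j$, or zero if there are none. Then
$$m-L\le\sum_jp_jT_j^2-p_0. \tag{13}$$

If $T_j>0$, a message attaining it has variance below $1$. It thus puts probability $1-O(C^{-2})$ on $\{A_j,B_j\}$, and
$$1-T_j^2=\mathbb V_\nu\theta\ge4\nu_{A_j}\nu_{B_j}=1-t_j(\nu)^2-O(C^{-2}).$$
For each edge $e=\{i,j\}$, this message has $r_e\ge|t_i+t_j|-|q_e|\ge T_j-O(1/C)$. By IC, $r_e$ varies by at most $6/C$ among messages at $j$. So, for an absolute constant $c_0$, all messages at $j$ satisfy
$$r_e\ge T_j':=(T_j-c_0/C)^+.$$
Since $\mathbb E\,r_e(\nu)=1$, it follows that $p_iT'_i+p_jT'_j\le1$ on every edge. The vector $w_j=\min\{p_j,1\}T_j'$ therefore lies in $P$.

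Because $L\le m$, the mass of vertex states sent to messages at another vertex is $O(m/C^2)$. Hence $\sum_j(p_j-1)^+=O(m/C^2)$. The total mass is at least $m$, so
$$\sum_j|1-p_j|\le p_0+O(m/C^2).$$
Also $p_jT_j^2\le w_j^2+|1-p_j|+O(1/C)$. Combining these bounds with (11) and (13) gives $m-L\le\alpha(G)+O(m/C)$, which proves (12).

Fix $C$ so that the error in (12) is at most $\eta m/2$. Normalizing the prior and rescaling the states into $[0,1]$ divides the loss by at most $32C^2m^3$. An estimate of the optimal value to within $\epsilon=\eta/(64C^2m^2)$ thus gives $\alpha(G)$ to within $\eta m$, and decides satisfiability.

The instance has size polynomial in $m$. A running time polynomial in $S$ and $1/\epsilon$ would therefore give P = NP. A running time $2^{O(\epsilon^{-c})}S^{O(1)}$ with $c<1/2$ would solve 3SAT in time $2^{O(m^{2c})}=2^{o(k)}$, contradicting ETH. ∎
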